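\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tO}{\tilde O}

\begin{document}

\title{Verifying multi-photon quantum interference in an uncharacterised multi-port photonic device}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Large photonic processors rely on the joint interference of all their photons. Existing rigorous tests of this property need either an accurate description of the circuit or a specially designed interferometer. Here, we show theoretically that neither is necessary. We construct a witness from output correlation functions of at most third order that is valid for every static linear circuit, with arbitrary unknown losses and any internal state of the photons. For $n$ identical photons in a typical random circuit with at least $2n$ modes and $n$ large, it certifies that the detected photons are jointly indistinguishable up to an error $32/n$. A crude bound on the imbalance of the inputs then excludes every bi-separable model. The test needs polynomially many runs, and its tolerance to distinguishability has the optimal scaling. When few ports are monitored we prove that third order is necessary, because a bi-separable model reproduces all second-order data exactly. Higher orders reduce the residual error faster than any power of $n$.
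\end{abstract}

\maketitle

A photonic processor can be trusted only if one can establish that its photons interfere collectively. Ideally this evidence should come from the circuit used for the computation, and should not depend on how well that circuit is known.

Metcalf \emph{et al.}~\cite{Metcalf} addressed this problem for three photons on a chip. They characterised each circuit element with classical light, predicted a hierarchy of correlation functions, and rejected both a classical model and bi-separable models in which one photon is distinguishable from the other two. Witnesses for $n$ photons followed~\cite{Brod,Pont}, and trusted Fourier interferometers now give efficient tests~\cite{Sanz,Schadow} that reach the optimal number of samples~\cite{Robbio}. Shchesnovich~\cite{InSitu} recently obtained an efficient test that works \emph{in situ} in a lossy random circuit. Its threshold is calculated from the transfer matrix, which must therefore be known. The semi-device-independent witnesses of van der Meer \emph{et al.}~\cite{Meer} and Rodari \emph{et al.}~\cite{Rodari} avoid trusting the circuit by comparing the data with an extremum over all circuits. They reach their full strength only in interferometers designed to attain that extremum. Statistical benchmarks~\cite{Walschaers} apply to random circuits, but presuppose the ensemble from which the circuit was drawn.

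Two obstacles stand in the way of a rigorous test in a generic, unknown circuit. First, distinguishability reduces the bunching at an output port, and so does unequal splitting. In a random circuit the unequal splitting has the same effect, to leading order, as one completely distinguishable photon. Secondly, an unknown device might consist of separate pieces. Each piece could show perfect interference although its photons are distinguishable from those in the others.

In this work, we overcome both obstacles using output counts alone. A combination of second- and third-order autocorrelations cancels the splitting ratios to leading order and leaves a remainder of known sign. Anticorrelations between ports then certify that the circuit is well connected. Together these give a witness that is valid in every circuit and succeeds in almost every large random one. We further show that second-order data cannot replace it, and that higher orders suppress its residual error. All results are analytical, with proofs given in Methods.

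\section*{Results}

We consider $n$ photons, one in each of $n$ input ports. Their joint internal state $\rho$ (polarisation, spectrum and timing) may be mixed or entangled. The device is a fixed $J\times n$ matrix $T$, with $T^\dagger T\le 1$, which does not act on the internal state. It includes all source, propagation and detector inefficiencies. Neither $T$ nor $\rho$ is known.

Number-resolving detectors record counts $N_j$ at the $J$ monitored ports, without post-selection. We write $N=\sum_jN_j$, $\mu_j=\av{N_j}>0$ and $w_j=\mu_j/\av N$. The normalised correlation functions are
\begin{equation}
g^{(r)}_j=\frac{\av{:\!N_j^r\!:}}{\mu_j^r},\qquad
g_{jk}=\frac{\av{N_jN_k}}{\mu_j\mu_k}\quad(j\ne k).
\end{equation}
Input $a$ supplies an unknown share $x_{ja}=|T_{ja}|^2/\mu_j$ of the light at port $j$, and has total transmission $\eta_a=\sum_j|T_{ja}|^2$.

Let $P_{ab}$ exchange the internal states of photons $a$ and $b$. We measure their distinguishability by $d_{ab}=(1-\av{P_{ab}})/2$, with $d_{aa}=0$. For independent photons, $\av{P_{ab}}$ is the Hong-Ou-Mandel visibility. For a set $B$ of photons, let $F_B=\av{\Pi_B}$, where $\Pi_B$ projects onto their symmetric internal subspace. When $B$ contains all the photons we write $F$. This is the fidelity to the nearest perfectly indistinguishable state, and $1-F$ bounds the variation distance between the observed statistics and those of ideal photons in the same circuit~\cite{Tight,Robbio}.

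We call a state \emph{bi-separable} if it is a mixture of states in which the photons form two non-empty groups occupying orthogonal internal subspaces. Only permutations that preserve the groups contribute to $F$, and they make up at most a fraction $1/n$ of all permutations. Every bi-separable state therefore has $F\le1/n$.

\subsection*{Characterising photon overlap at a single port}

The mean distinguishability of the photons feeding port $j$ is $D_j=\sum_{a,b}x_{ja}x_{jb}d_{ab}$. It enters the autocorrelation as
\begin{equation}
g_j^{(2)}=2\Big(1-\sum_ax_{ja}^2-D_j\Big),
\label{g2}
\end{equation}
where it cannot be separated from the unknown shares. At third order, however, the two contributions have different weights. In $g_j^{(3)}/6$ their leading coefficients are $-3$ and $-2$. This difference leads to an exact inequality.

\textbf{Result 1.} \emph{For every $n$, $T$ and $\rho$, a port with $g^{(2)}_j>1$ satisfies}
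\begin{equation}
D_j\le\Delta_j\equiv\frac16\left(\frac{g_j^{(3)}}{g_j^{(2)}-1}-3g_j^{(2)}\right).
\label{single}
\end{equation}

Equality holds for any $n\ge3$ identical photons with equal shares. It is also approached as $n\to\infty$ for equal shares and any state of a two-dimensional internal space, so the prefactor cannot be improved. Single-port statistics were previously related to distinguishability for balanced circuits in the limit of many photons~\cite{CLT}. Equation~(\ref{single}) needs neither condition.

\subsection*{Excluding bi-separable models for all circuits}

Two ports can be anticorrelated only if they draw on the same photons. Rigovacca \emph{et al.}~\cite{Rigovacca} used output correlations to show that an interferometer does not divide into independent blocks, and we need a quantitative statement of this kind. We join each pair of ports by a link of strength
\begin{equation}
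G_{jk}=\max\Big\{0,\ \frac{1-g_{jk}}2-\sqrt{\Delta_j\Delta_k}\Big\},
\end{equation}
with $G_{jj}=0$, and set $h_l=\sum_jw_jG_{jl}$. The connectivity $\kappa$ and the witness $W$ are
\begin{equation}
\kappa=\min_{j,k}\sum_{l:\,h_l>0}\frac{w_lG_{jl}G_{kl}}{h_l},\qquad
W=\frac4\kappa\sum_jw_j\Delta_j.
\label{W}
\end{equation}
Both are calculated from the measured correlations in $O(J^3)$ operations, without knowledge even of $n$.

We call a run \emph{defective} if the internal state of the photons reaching the detectors lies outside their symmetric subspace. This property is described by a projector, given in Methods. Let $f$ be the fraction of all detected photons that arrive in defective runs. Without loss, $f=1-F$.

\textbf{Result 2.} \emph{Suppose that all $g_j^{(2)}>1$ and that $\kappa>0$. Then, for every $n$, $T$ and $\rho$ consistent with the data,}
\begin{equation}
f\le W,
\label{f}
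\end{equation}
\emph{and every set $B$ of input photons satisfies}
\begin{equation}
1-F_B\le\frac{\max_a\eta_a}{\min_{a\in B}\eta_a}\,W.
\label{F}
\end{equation}

Equation~(\ref{f}) uses no information about the device. Equation~(\ref{F}) excludes all bi-separable states once $W\eta_{\max}/\eta_{\min}<1-1/n$. Some condition on the transmissions is unavoidable here, since a photon that is never detected leaves no evidence of its state.

In a common situation the counts supply this condition too. If the circuit is unitary, with arbitrary input losses and uniform output losses, and all ports are monitored, then $T^\dagger T$ is diagonal. The photons are detected independently, so $\av{N(N-1)}=\av N^2-\sum_a\eta_a^2$. For known $n$ it follows that
\begin{equation}
\Big(\frac{\eta_a}{\av N}-\frac1n\Big)^2\le1-\frac1n-\frac{\av{N(N-1)}}{\av N^2}.
\end{equation}
The total count is then also sub-Poissonian, which by the usual argument excludes every classical field.

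For identical photons in a Fourier interferometer, $W=0$ for all $n\ge3$. As an imperfect example, take three equally bright photons in a tritter, with polarisation mismatch that reduces each pair visibility to $0.98$. Equations~(\ref{cross}) and (\ref{identity}) give $g_{jk}=0.34$, $\Delta_j=0.0206$ and $W=0.53$, below the bi-separable limit of $2/3$.

\subsection*{Verifying random circuits in situ}

We next show that the witness succeeds in the circuits used for boson sampling~\cite{AA}. Let $V$ consist of $n$ columns of a Haar-random $m\times m$ unitary, where $2n\le m\le n^c$ for a constant $c$. Let $T_{ja}=\sqrt{e_j}\,V_{ja}$ on the monitored ports. The efficiencies $e_j\in(0,1]$ are chosen independently of $V$, subject only to
\begin{equation}
\max_je_j\le(\log n)^{-2}\sum_je_j.
\label{spread}
\end{equation}
With equal efficiencies, $\log^2n$ ports suffice. This describes the device that produces the data. The person applying Result~2 need not know or believe any of it.

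\textbf{Result 3.} \emph{With probability tending to one over $V$ as $n\to\infty$, we have $\eta_{\max}/\eta_{\min}=1+o(1)$, and every state with all $d_{ab}\le\epsilon/n$, where $0\le\epsilon\le0.01$, gives}
\begin{equation}
W\le16\epsilon+\frac{32}n.
\label{haar}
\end{equation}
\emph{For $\epsilon>0$ this bound can be certified at confidence $1-\delta$ using $O[n^2\epsilon^{-2}\mu_{\min}^{-3}\log(J/\delta)]$ runs.}

The efficiencies affect only the number of runs. For $m=O(n)$ and fixed efficiency, $\epsilon$ and $\delta$, that number is $O(n^2\log n)$. For ideal photons, it is enough to know that $\eta_{\max}/\eta_{\min}<(n-1)/32$ in order to exclude all bi-separable states.

The dependence on $\epsilon$ is optimal up to its coefficient. If, with probability $\epsilon$, one randomly chosen photon is orthogonal to the rest, then $d_{ab}=\epsilon/n$ and $1-F=\epsilon(1-1/n)$. Even a perfectly characterised circuit could certify nothing better.

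\subsection*{Using the hierarchy of correlation functions}

When the circuit is known, second-order correlations suffice for verification~\cite{InSitu}. This fails when it is unknown.

\textbf{Result 4.} \emph{Let identical photons enter the random circuit above, with $J\le n^{1/5}$. With probability tending to one, there is another circuit, also with $\eta_{\max}/\eta_{\min}=1+o(1)$, in which $n-1$ identical photons and one orthogonal photon give exactly the same $\mu_j$, $g_j^{(2)}$ and $g_{jk}$.}

For these devices, no analysis of first- and second-order data can exclude even the simplest bi-separable model, whereas third-order data exclude them all.

The term $32/n$ in Eq.~(\ref{haar}) comes from the incomplete cancellation of the shares. Higher orders improve the cancellation. At a given port, and for an integer $t\ge1$, define
\begin{equation}
Q_r=\frac{1-g^{(r)}/r!}{\binom r2},\qquad
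\lambda_i=\prod_{\substack{s=1\\ s\ne i}}^t\frac{s^2}{s^2-i^2}.
\end{equation}
Let $r_i=2+10i^2$ for $i=1,\dots,t$, and let $E=8tQ_2(r_t\sqrt{Q_2})^t$.

\textbf{Result 5.} \emph{For every $n$, $T$ and $\rho$, if $r_t\sqrt{Q_2}\le1/2$, the measured quantity $\Delta^{(t)}=2(Q_2-\sum_i\lambda_iQ_{r_i}+E)$ obeys}
\begin{equation}
D\le\Delta^{(t)}\le2.4D+4E.
\label{hier}
\end{equation}
\emph{Result 2 holds with $\Delta_j^{(t)}$ in place of $\Delta_j$. In the setting of Result 3, this gives $W=O(\epsilon+n^{-t/2})$ for fixed $t$, and $W=O(\epsilon)+e^{-\Omega(n^{1/4})}$ for $t=\lfloor n^{1/4}/7\rfloor$.}

\section*{Discussion}

The analysis of Ref.~\cite{Metcalf} rejected particular bi-separable models for three photons in a characterised circuit. Result~2 applies to any photon number, covers all bi-separable mixtures and all circuits at once, and returns a fidelity. Results~3 and 4 show that it combines the \emph{in situ} operation of Ref.~\cite{InSitu} with the circuit independence of Refs.~\cite{Meer,Rodari}, in a setting where no second-order witness can do so.

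The method certifies the interference of the photons. It does not certify that the circuit implements a prescribed unitary. We assume that the circuit is stable and insensitive to the internal state, and that each input contains at most one photon. The last assumption can be replaced in Eq.~(\ref{F}) by a bound on the autocorrelation of independent sources (see Methods).

Dispensing with characterisation also has a cost. Trusted interferometers need a number of runs independent of $n$~\cite{Robbio}. Our guarantee for random circuits is asymptotic, and in a small, irregular circuit the witness may be inconclusive, although it remains valid. We make no efficiency claim for Result~5 when $t$ grows with $n$. It remains open whether Result~4 extends to all the ports of a circuit with $m=O(n)$.

\section*{Methods}

\subsection*{Correlation functions and exchange inequalities}

The standard description of partially distinguishable photons~\cite{Partial} gives
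\begin{equation}
\av{:\!N_{j_1}\cdots N_{j_r}\!:}={\sum_{\mathbf a}}'\sum_{\sigma\in S_r}\av{P_\sigma}\prod_{i=1}^rT_{j_ia_i}T^*_{j_ia_{\sigma(i)}}.
\label{corr}
\end{equation}
The prime restricts the sum to distinct inputs $a_1,\dots,a_r$, whose internal states are permuted by $P_\sigma$. At a single port this becomes
\begin{equation}
\frac{g_j^{(r)}}{r!}={\sum_{\mathbf a}}'x_{ja_1}\cdots x_{ja_r}F_{\{a_1,\dots,a_r\}},
\label{auto}
\end{equation}
and $r=2$ gives Eq.~(\ref{g2}). For two ports, put $c_a=T_{ja}T_{ka}^*/\sqrt{\mu_j\mu_k}$, $K_{jk}=\sum_ac_a$ and $S_{jk}=\sum_ax_{ja}x_{ka}$. Then
\begin{equation}
g_{jk}=1+|K_{jk}|^2-2S_{jk}-2\sum_{a,b}d_{ab}c_ac_b^*.
\label{cross}
\end{equation}
Since $|c_a|^2=x_{ja}x_{ka}$, the Cauchy-Schwarz inequality bounds the modulus of the last sum by $\sqrt{D_jD_k}$.

We use two known operator inequalities, valid in every unitary representation of the permutation group. The first is the spectral gap for random transpositions~\cite{DS},
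\begin{equation}
\sum_{a\ne b\in B}\frac{1-P_{ab}}2\ge|B|\,(1-\Pi_B).
\label{gap}
\end{equation}
Spectral gaps were used to bound $F$ in Refs.~\cite{Englbrecht,InSitu}. The second is the octopus inequality of Caputo, Liggett and Richthammer~\cite{CLR}. For a photon $c$ and weights $\alpha_a\ge0$ with $\alpha_c=0$ and total $|\alpha|$, it reads
\begin{equation}
\sum_{a<b}\alpha_a\alpha_b(1-P_{ab})\le|\alpha|\sum_{a\ne c}\alpha_a(1-P_{ac}).
\end{equation}
Write $d(\alpha,\beta)=\sum_{a,b}\alpha_a\beta_bd_{ab}$. Taking expectations gives $d(\alpha,\alpha)\le2|\alpha|\sum_a\alpha_ad_{ac}$. This remains true when $\alpha_c>0$, because both sides increase by $2\alpha_c\sum_a\alpha_ad_{ac}$. Multiplying by $\beta_c$ and summing, we obtain
\begin{equation}
|\beta|\,d(\alpha,\alpha)\le2|\alpha|\,d(\alpha,\beta)
\label{oct}
\end{equation}
for all non-negative vectors $\alpha$ and $\beta$.

\subsection*{Single-port bound}

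We drop the port index and write $p_s=\sum_ax_a^s$. For three photons, $P_{ab}+P_{bc}+P_{ca}$ has eigenvalues $3$, $0$ and $-3$ on the symmetric, mixed and antisymmetric subspaces. Hence
\begin{equation}
F_{\{a,b,c\}}=1-\tfrac23(d_{ab}+d_{bc}+d_{ca})+A_{abc},
\end{equation}
where the antisymmetric weight obeys $0\le A_{abc}\le d_{ab}$. Define
\begin{equation}
M=\sum_{a,b}x_ax_b(x_a+x_b)d_{ab},\quad
A={\sum_{a,b,c}}'x_ax_bx_cA_{abc}.
\end{equation}
We have $\sum'x_ax_bx_c=1-3p_2+2p_3$ and $\sum'x_ax_bx_cd_{ab}=D-M$. Equation~(\ref{auto}) therefore gives
\begin{equation}
g^{(3)}/6=1-3p_2+2p_3-2D+2M+A.
\end{equation}
Combining this with $g^{(2)}=2(1-p_2-D)$ yields the identity
\begin{equation}
(g^{(2)}-1)(\Delta-D)=2(p_3-p_2^2)+2(M-p_2D)+A.
\label{identity}
\end{equation}

On the right, $A\ge0$ and $p_3-p_2^2=\sum_ax_a(x_a-p_2)^2\ge0$. For the remaining term, let $z_a=x_a(x_a-p_2)$ and let $x^2$ be the vector with entries $x_a^2$. Expanding the products shows that
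\begin{equation}
p_2(M-p_2D)=d(x^2,x^2)-d(z,z).
\end{equation}
Split $z=z^+-z^-$ into its positive and negative parts. These have equal totals because $\sum_az_a=0$, so Eq.~(\ref{oct}) gives $d(z^-,z^-)\le2d(z^-,z^+)$. Thus $d(z,z)\le d(z^+,z^+)\le d(x^2,x^2)$, where the last step uses $z_a^+\le x_a^2$. All three terms in Eq.~(\ref{identity}) are non-negative, which proves Result~1.

The bounds $A\le D-M$ and $M\le2\sqrt{p_2}\,D$ also give a converse,
\begin{equation}
\Delta\le D+\frac{2(p_3-p_2^2)+(1+2\sqrt{p_2})D}{g^{(2)}-1}.
\label{converse}
\end{equation}
For equal shares and a two-dimensional internal space, $A=0$ and the right side of Eq.~(\ref{identity}) is $2D/n$. In this case $D\le1/4+O(1/n)$, because the squared total spin is non-negative. Hence $\Delta-D\to0$, as stated after Result~1.

\subsection*{Validity of the witness}

Equation~(\ref{cross}) and Result~1 imply $G_{jk}\le S_{jk}$. The argument below uses only that $G$ is symmetric, $0\le G_{jk}\le S_{jk}$ and $D_j\le\Delta_j$.

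Let $x_j$ be the vector of shares at port $j$, and let $y=\sum_jw_jx_j$, so that $y_a=\eta_a/\av N$. For each input $c$, the vector $\alpha^c=\sum_jw_jx_{jc}x_j$ has total $y_c$. Applying Eq.~(\ref{oct}) with $\beta$ concentrated on $c$ gives
\begin{align}
\sum_{j,l}w_jw_lS_{jl}\,d(x_j,x_l)&=\sum_cd(\alpha^c,\alpha^c)\nonumber\\
&\le2y_{\max}\sum_{a,c}\alpha^c_ad_{ac}\nonumber\\
&=2y_{\max}\sum_jw_jD_j.
\end{align}
For each port $l$, the vector $\gamma^l=\sum_jw_jG_{jl}x_j$ has total $h_l$. Equation~(\ref{oct}) gives $d(\gamma^l,\gamma^l)\le2h_l\,d(\gamma^l,x_l)$. By the definition of $\kappa$,
\begin{align}
\kappa\,d(y,y)&\le\sum_{l:\,h_l>0}\frac{w_l}{h_l}d(\gamma^l,\gamma^l)\nonumber\\
&\le2\sum_{j,l}w_jw_lG_{jl}\,d(x_j,x_l).
\end{align}
Together these inequalities give
\begin{equation}
d(y,y)\le y_{\max}W.
\label{global}
\end{equation}
Iterating the octopus inequality to compare a network with the complete graph is an idea of Alon and Kozma~\cite{AK}. Here the network is unknown, and the comparison constant is measured.

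To prove Eq.~(\ref{F}), write $y=y_B\mathbf 1_B+y'$, where $y_B=\min_{a\in B}y_a$ and $y'\ge0$. Equations~(\ref{oct}) and (\ref{gap}), with $|B|y_B+|y'|=1$, give
\begin{align}
d(y,y)&\ge y_B^2\,d(\mathbf 1_B,\mathbf 1_B)+2y_B\,d(\mathbf 1_B,y')\nonumber\\
&\ge\frac{y_B}{|B|}d(\mathbf 1_B,\mathbf 1_B)\ge y_B(1-F_B).
\end{align}
Equation~(\ref{F}) now follows from Eq.~(\ref{global}).

To prove Eq.~(\ref{f}), extend $T$ to an isometry by adding loss modes, and describe the output in first quantisation. Let $\mathcal E_i$ project particle $i$ onto the detected modes. For a set $C$ of particles, let $\mathcal E_C=\prod_{i\in C}\mathcal E_i\prod_{i\notin C}(1-\mathcal E_i)$. The projector onto defective runs is $\mathcal B=\sum_C\mathcal E_C(1-\Pi_C)$, and $f=\av{N\mathcal B}/\av N$. Applying Eq.~(\ref{gap}) to each $C$ gives
\begin{equation}
N\mathcal B\le\sum_{i\ne i'}\mathcal E_i\mathcal E_{i'}\frac{1-P_{ii'}}2.
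\end{equation}
The expectation of this two-body operator consists of a direct and an exchange term,
\begin{equation}
\sum_{a\ne b}d_{ab}\big[\eta_a\eta_b-|(T^\dagger T)_{ab}|^2\big]\le\av N^2d(y,y).
\end{equation}
Hence $f\le\av Ny_{\max}W=\eta_{\max}W\le W$, completing Result~2.

\subsection*{Random circuits}

We use $\tO$ for bounds up to powers of $\log n$. Each concentration estimate below fails with probability smaller than any power of $n$, so they hold simultaneously for all inputs, ports and pairs of ports.

We need one elementary fact. Let $u,u'\in\mathbb C^L$, with $n\le L\le m$, be unit vectors with a unitarily invariant joint distribution and inner product $K=\tO(n^{-1/2})$. Then $\sqrt Lu$ and $\sqrt Lu'$ can be coupled to independent standard complex Gaussian vectors $\zeta,\zeta'$ with error $\tO(n^{-1/2})$ in each entry. To see this, write $u'=Ku+\sqrt{1-|K|^2}\,u''$. The orthonormal pair $(u,u'')$ is uniformly distributed, so it can be generated from $\zeta,\zeta'$ by the Gram-Schmidt procedure. The claim follows because these vectors have entries $\tO(1)$, squared norms $L+\tO(\sqrt L)$ and inner product $\tO(\sqrt L)$.

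The projector $Y=VV^\dagger$ has a unitarily invariant distribution, with $Y_{jj}=(n/m)[1+\tO(n^{-1/2})]$. The off-diagonal part of its $j$th column has a uniformly random direction and squared norm $Y_{jj}(1-Y_{jj})$. Therefore $K_{jk}=Y_{jk}/\sqrt{Y_{jj}Y_{kk}}=\tO(n^{-1/2})$.

We first apply the coupling to the normalised rows $j$ and $k$ of $V$. Gaussian moments and Hoeffding's inequality, after truncation at a power of $\log n$, give
\begin{equation}
np_2=2,\qquad n^2p_3=6,\qquad nS_{jk}=1,
\label{moments}
\end{equation}
each with error $\tO(n^{-1/2})$. Since $D_j\le\epsilon/n$, we have $g_j^{(2)}=2-o(1)$, and Eq.~(\ref{converse}) gives
\begin{equation}
n\Delta_j\le[1+o(1)](2\epsilon+4/n).
\label{delta}
\end{equation}

We next apply the coupling to columns $j$ and $k$ of $Y$, with entries $j$ and $k$ removed. Their joint distribution is invariant under $U(m-2)$. From $Y^2=Y$, their inner product is $Y_{jk}(1-Y_{jj}-Y_{kk})$, and column $j$ has squared norm $Y_{jj}(1-Y_{jj})-|Y_{jk}|^2$. With $\theta=1-n/m\ge1/2$, the normalised inner product is $\tO(n^{-1/2})$. For $l\ne j,k$ we obtain
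\begin{equation}
n|K_{jl}|^2=\theta|\zeta_l|^2,\qquad n|K_{kl}|^2=\theta|\zeta'_l|^2,
\label{speckle}
\end{equation}
again with errors $\tO(n^{-1/2})$.

Put $\phi_{jl}=\max\{0,1-n|K_{jl}|^2/2\}$. Its mean in the Gaussian model is some $\phi\ge(1+e^{-2})/2>0.567$. The weights satisfy $w_l=[1+o(1)]e_l/\sum_je_j$. Hoeffding's inequality and Eq.~(\ref{spread}) then give
\begin{equation}
\sum_lw_l\phi_{jl}=\phi+o(1),\quad
\sum_lw_l\phi_{jl}\phi_{kl}\ge\phi^2-o(1).
\end{equation}
For $j=k$ the second relation follows from the first by convexity. Equations~(\ref{cross}), (\ref{moments}) and (\ref{delta}), together with $D_j\le\Delta_j$, imply
\begin{equation}
\phi_{jl}-3\epsilon-o(1)\le nG_{jl}\le\phi_{jl}+o(1).
\end{equation}
Thus $nh_l\le\phi+o(1)$ and, since $G\ge0$,
\begin{equation}
n^2G_{jl}G_{kl}\ge\phi_{jl}\phi_{kl}-3\epsilon(\phi_{jl}+\phi_{kl})-o(1).
\end{equation}
It follows that $n\kappa\ge\phi-6\epsilon-o(1)\ge0.507$ for large $n$. Substituting this and Eq.~(\ref{delta}) into Eq.~(\ref{W}) proves Eq.~(\ref{haar}).

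Finally, each column of $V$ is a normalised Gaussian vector. Bernstein's inequality and Eq.~(\ref{spread}) give $\eta_a=[1+o(1)]\sum_je_j/m$ for all $a$.

\subsection*{Finite statistics}

Applying the Cauchy-Schwarz inequality to each permutation in Eq.~(\ref{corr}) gives $\av{:\!N_{j_1}\cdots N_{j_r}\!:}\le r!\,\mu_{j_1}\cdots\mu_{j_r}$. The witness uses the statistics $N_j$, $N_jN_k$, $N_j(N_j-1)$ and $N_j(N_j-1)(N_j-2)$. Expanding their squares in normally ordered form, and using $\mu_j\le1$, shows that each has second moment $O(\mu_{\min}^{-3})$ after normalisation by the corresponding product of means.

The median of $O[\log(J/\delta)]$ batch averages therefore estimates all of them to accuracy $\xi$, at confidence $1-\delta$, from $O[\xi^{-2}\mu_{\min}^{-3}\log(J/\delta)]$ independent runs. We insert upper confidence limits for $\Delta_j$ and lower limits for $G_{jk}$, which preserves Result~2. The uncertainty in the weights costs a factor $1+O(\xi)$. When $\xi$ is a sufficiently small multiple of $\epsilon/n$, these changes fit within the margin between $4/0.507$ and $8$. This completes Result~3.

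\subsection*{A bi-separable model at second order}

Let $n'=n-1$, and make photon $n$ orthogonal to the others. Choose
\begin{equation}
T'_{jn}=\sqrt{\mu_j\tau_j},\qquad
T'_{ja}=\sqrt{\frac{\mu_j(1-\tau_j)}{n'}}\,Z_{ja}
\end{equation}
for $a\le n'$, where $|Z_{ja}|=1$. This reproduces each $\mu_j$. With $K'=ZZ^\dagger/n'$, Eq.~(\ref{corr}) gives
\begin{align}
1-g_j^{(2)}/2&=\tau_j+(1-\tau_j)^2/n',\\
g_{jk}-1&=(1-\tau_j)(1-\tau_k)\Big(|K'_{jk}|^2-\frac2{n'}\Big)-\tau_j\tau_k.
\end{align}
By Eq.~(\ref{moments}), the first expression matches the ideal data for some $\tau_j=[1+o(1)]/n$. The second matches if $n|K'_{jk}|^2$ takes a prescribed value $n|K_{jk}|^2+\tO(n^{-1/2})$. By Eq.~(\ref{speckle}), this value is negative with probability $\tO(n^{-1/2})$. There are fewer than $n^{2/5}$ pairs, so with probability tending to one all the prescribed values are positive. The required moduli $|K'_{jk}|$ are $\tO(n^{-1/2})$.

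To realise them, assign to each pair $j<k$ a block of $L=2\lfloor n'/(2J^2)\rfloor$ columns of $Z$. The remaining columns, at least $n'/2$ in number, form one further block. In every block, let row $l$ be the discrete Fourier mode of frequency $l$, so that the rows are orthogonal. Then, in the block assigned to $(j,k)$, replace row $k$ by
\begin{equation}
Z_{ka}=Z_{ja}\,[\cos\vartheta_{jk}+i(-1)^a\sin\vartheta_{jk}].
\end{equation}
This row has unit-modulus entries and contains only the frequencies $j$ and $j+L/2$. Since $L>2J$, it is orthogonal within the block to every other row except row $j$. Hence $K'_{jk}=(L/n')\cos\vartheta_{jk}$. Because $L/n'\ge n^{-2/5}/2$ for large $n$, all the required moduli can be set independently.

The matrix $T'T'^\dagger$ has diagonal entries at most $1/2+o(1)$ and off-diagonal absolute row sums $o(1)$, so $T'$ is a valid lossy circuit. Every share is $[1+o(1)]/n$, so its transmissions are asymptotically equal. This proves Result~4.

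\subsection*{Higher orders}

Let $Q_r^0$ be the value of $Q_r$ for identical photons with the same shares. Equation~(\ref{gap}) gives $1-F_B\le r^{-1}\sum_{a\ne b\in B}d_{ab}$ for $|B|=r$. Inserting this in Eq.~(\ref{auto}) yields
\begin{equation}
0\le Q_r-Q_r^0\le2D/r,
\label{deficit}
\end{equation}
with $Q_2-Q_2^0=D$ and $Q_2^0=p_2$. High orders are thus nearly insensitive to distinguishability, and we can use them to estimate $Q_2^0$ by polynomial extrapolation.

Newton's identities express $\sum'x_{a_1}\cdots x_{a_r}$ as $\sum_{\sigma\in S_r}\mathrm{sgn}(\sigma)\prod_Cp_{|C|}$, where $C$ runs over the cycles of $\sigma$. Grouping permutations by the number $s$ of points they move gives $1+\sum_{s\ge2}\binom rs\nu_s$, with $\nu_s$ independent of $r$. Since $p_i\le p_2^{i/2}$ for $i\ge2$, we have $|\nu_s|\le s!\,p_2^{s/2}$. Therefore
\begin{equation}
Q_r^0=-\sum_{s\ge2}\frac{2\nu_s}{s!}\prod_{i=2}^{s-1}(r-i).
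\end{equation}
The term with index $s$ is a polynomial in $r$ of degree $s-2$. At integers $r\ge2$ its modulus is at most $2p_2(r\sqrt{p_2})^{s-2}$.

The $\lambda_i$ are the Lagrange weights that extrapolate from $r_1,\dots,r_t$ to $r=2$. Explicitly,
\begin{equation}
\lambda_i=\frac{2(-1)^{i-1}(t!)^2}{(t-i)!\,(t+i)!},\qquad|\lambda_i|\le2.
\end{equation}
They reproduce all terms with $s\le t+1$ exactly. The remaining terms vanish at $r=2$, and sum to at most $4p_2(r_t\sqrt{p_2})^t$ in modulus at each node. Since $p_2\le Q_2$, it follows that $|Q_2^0-\sum_i\lambda_iQ_{r_i}^0|\le E$.

By Eq.~(\ref{deficit}), distinguishability raises $\sum_i\lambda_iQ_{r_i}$ by at most $\sum_{i\,\mathrm{odd}}4D/(10i^2)=\pi^2D/20$. The even terms lower it by at most $\pi^2D/60$. Thus
\begin{equation}
\tfrac12D-E\le Q_2-\sum_i\lambda_iQ_{r_i}\le1.2D+E,
\end{equation}
which proves Eq.~(\ref{hier}).

The proof of Result~2 applies to any upper bounds on the $D_j$. In the random circuit, $Q_2\le3/n$. Hence $nE=O(n^{-t/2})$ for fixed $t$, while for $t=\lfloor n^{1/4}/7\rfloor$ and large $n$ we have $r_t\sqrt{Q_2}\le1/2$ and $nE\le24t\,2^{-t}$. In both cases the earlier estimate of the connectivity gives $n\kappa\ge\phi-6.8\epsilon-o(1)$. Therefore $W=O(\epsilon+nE)$, completing Result~5.

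\begin{thebibliography}{99}
\bibitem{Metcalf} B. J. Metcalf \emph{et al.}, Multi-photon quantum interference in a multi-port integrated photonic device, arXiv:1208.4575.
\bibitem{Brod} D. J. Brod \emph{et al.}, Witnessing genuine multi-photon indistinguishability, arXiv:1804.01334.
\bibitem{Pont} M. Pont \emph{et al.}, Quantifying $n$-photon indistinguishability with a cyclic integrated interferometer, arXiv:2201.13333.
\bibitem{Sanz} R. M. Sanz \emph{et al.}, Exponential improvement in benchmarking multiphoton interference, arXiv:2601.10289.
\bibitem{Schadow} R. Schadow \emph{et al.}, Certification of linear optical quantum state preparation, arXiv:2602.12269.
\bibitem{Robbio} M. Robbio, M. Oszmaniec, N. J. Cerf, E. Galv\~ao and L. Novo, Optimal interferometric certification of multi-photon indistinguishability, arXiv:2609.37620.
\bibitem{InSitu} V. Shchesnovich, Marginal bunching for in situ certification of multiparticle indistinguishability, arXiv:2610.25471.
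\bibitem{Meer} R. van der Meer \emph{et al.}, Experimental demonstration of an efficient, semi-device-independent photonic indistinguishability witness, arXiv:2112.00067.
\bibitem{Rodari} G. Rodari \emph{et al.}, Semi-device independent characterization of multiphoton indistinguishability, arXiv:2404.18636.
\bibitem{Walschaers} M. Walschaers \emph{et al.}, A statistical benchmark for BosonSampling, arXiv:1410.8547.
\bibitem{Tight} V. S. Shchesnovich, Phys. Rev. A \textbf{91}, 063842 (2015).
\bibitem{CLT} M. Robbio, M. G. Jabbour, L. Novo and N. J. Cerf, A central limit theorem for partially distinguishable bosons, arXiv:2404.11518.
\bibitem{Rigovacca} L. Rigovacca, C. Di Franco, B. J. Metcalf, I. A. Walmsley and M. S. Kim, Nonclassicality criteria in multiport interferometry, arXiv:1604.07588.
\bibitem{AA} S. Aaronson and A. Arkhipov, Theory Comput. \textbf{9}, 143 (2013).
\bibitem{Partial} V. S. Shchesnovich, Phys. Rev. A \textbf{91}, 013844 (2015); M. C. Tichy, Phys. Rev. A \textbf{91}, 022316 (2015).
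\bibitem{DS} P. Diaconis and M. Shahshahani, Z. Wahrsch. Verw. Gebiete \textbf{57}, 159 (1981).
\bibitem{Englbrecht} M. Englbrecht \emph{et al.}, Phys. Rev. Lett. \textbf{132}, 050201 (2024).
\bibitem{CLR} P. Caputo, T. M. Liggett and T. Richthammer, Proof of Aldous' spectral gap conjecture, J. Amer. Math. Soc. \textbf{23}, 831 (2010).
\bibitem{AK} G. Alon and G. Kozma, Comparing with octopi, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{56}, 2672 (2020).
\end{thebibliography}

\end{document}
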